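\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Inc}{\operatorname{Inc}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\Gup}{\operatorname{Gen}^{+}}
\newcommand{\Gdown}{\operatorname{Gen}^{-}}
\newcommand{\dichi}{\vec{\chi}}

\title{Tight bounds for tree-width and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joret, Micek, Milans, Trotter, Walczak and Wang showed that posets of height at most $h$ whose cover graphs have tree-width at most $t$ have bounded dimension. We determine the order of the logarithm of the best bound $d(t,h)$ when either parameter is fixed. In particular, $d(t,h)=2^{\Theta(h^{\lfloor(t-1)/2\rfloor})}$ for every fixed $t\ge3$. The best previous upper bound was $2^{O(h^t)}$.
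\end{abstract}

\maketitle

\section{Introduction}

Let $d(t,h)$ be the largest dimension of a finite poset that has height at most $h$ and a cover graph of tree-width at most $t$. This number is finite by the main theorem of Joret, Micek, Milans, Trotter, Walczak and Wang~\cite{JMMTWW}. For fixed $t\ge3$, the best known estimates, due to Joret, Micek, Ossona de Mendez and Wiechert~\cite{JMOW}, place it between $2^{\Omega(h^{\lfloor(t-1)/2\rfloor})}$ and $2^{O(h^t)}$. Our main result closes this gap by bringing the upper bound down to the lower one. We write $\lg$ for the binary logarithm.

\begin{theorem}\label{thm:main}
Let\/ $t\ge3$ and\/ $h\ge1$, and put\/ $k=\lfloor(t-1)/2\rfloor$ and\/ $\ell=\lfloor(h-1)/2\rfloor$. Then
\[
\binom{k+\ell}{k}\le\lg d(t,h)\le 10t\binom{k+h-1}{k}.
\]
In particular, $d(t,h)=2^{\Theta(h^{\lfloor(t-1)/2\rfloor})}$ for every fixed\/ $t\ge3$.
\end{theorem}

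We also settle the opposite regime, where the answer depends on the parity of the height.

\begin{theorem}\label{thm:height}
For every fixed\/ $h\ge3$, as\/ $t\to\infty$,
\[
\lg d(t,h)=\begin{cases}
\Theta\bigl(t^{(h-1)/2}\bigr)&\text{if $h$ is odd,}\\
\Theta\bigl(t^{(h-2)/2}\lg t\bigr)&\text{if $h$ is even.}
\end{cases}
\]
\end{theorem}

When both parameters grow, we determine $\lg d(t,h)$ up to a polynomial factor.

\begin{theorem}\label{thm:uniform}
Let\/ $t,h\ge3$ and\/ $W=\binom{t+h}{t}^{1/2}$. Then
\[
(t+h)^{-3}\,W\le\lg d(t,h)\le(t+h)^3\,W.
\]
\end{theorem}

Sections~\ref{sec:posets} and~\ref{sec:graphs} collect what we need about posets and about tree-width. Section~\ref{sec:background} reviews earlier work and explains where the exponent comes from. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and the other two theorems in Section~\ref{sec:large}. Section~\ref{sec:questions} lists some remaining problems.

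\section{Posets and Dimension}\label{sec:posets}

All posets are finite and non-empty. An element $y$ \emph{covers} $x$ if $x<y$ and no element lies strictly between them. Such pairs are the edges of the \emph{cover graph}. A \emph{covering chain} from $x$ to $y$ is a chain $x=z_0<\dots<z_m=y$, with $m\ge0$, in which each $z_{i+1}$ covers $z_i$. The \emph{height} of a poset is the number of elements in a longest chain.

The \emph{dimension} $\dim(P)$, introduced in~\cite{DM}, is the least number of linear extensions whose intersection is $P$. The \emph{standard example} $S_s$, for $s\ge2$, consists of minimal elements $a_1,\dots,a_s$ and maximal elements $b_1,\dots,b_s$, with $a_i<b_j$ exactly when $i\ne j$.

Let $\Inc(P)$ be the set of ordered pairs of incomparable elements. An \emph{alternating cycle} is a cyclic sequence $(x_1,y_1),\dots,(x_n,y_n)$ in $\Inc(P)$, with $n\ge2$, such that $x_i\le y_{i+1}$ for all $i$. The following standard fact goes back to Trotter and Moore~\cite{TM}.

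\begin{lemma}\label{lem:cycles}
If\/ $\Inc(P)$ can be colored with\/ $d\ge1$ colors so that no alternating cycle is monochromatic, then\/ $\dim(P)\le d$.
\end{lemma}

For a digraph $\Gamma$, let $\dichi(\Gamma)$ be the least number of colors in a vertex coloring with no monochromatic directed cycle.

\section{Graphs and Tree-Width}\label{sec:graphs}

A graph $G$ has \emph{tree-width} at most $t$ if its vertices $x$ can be assigned non-empty subtrees $T_0(x)$ of some tree $T_0$ so that adjacent vertices receive intersecting subtrees and each node of $T_0$ lies in at most $t+1$ of the subtrees. Tree-width does not increase on passing to a subgraph. A graph obtained by gluing two graphs along a common edge has the larger of their two tree-widths.

In a rooted tree, $u\preceq v$ means that $u$ is an ancestor of $v$, possibly $v$ itself, and $u\prec v$ means that $u$ is a proper ancestor. The ancestors of any vertex are linearly ordered by $\preceq$. The words \emph{first}, \emph{last} and \emph{precedes} refer to this order.

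\begin{lemma}\label{lem:tree}
Let\/ $G$ be a graph of tree-width at most\/ $t$ with vertex set\/ $X\ne\emptyset$. There are a rooted tree\/ $T$ with vertex set\/ $X$ and sets\/ $S(v)$, $v\in X$, such that:
\begin{enumerate}
\item $S(v)$ consists of at most\/ $t$ proper ancestors of\/ $v$;
\item if\/ $xy$ is an edge of\/ $G$, then\/ $x\in S(y)$ or\/ $y\in S(x)$;
\item if\/ $z\in S(v)$ and\/ $z\prec u\preceq v$, then\/ $z\in S(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Root $T_0$ at a node that lies in some $T_0(x)$, and let $r(x)$ be the node of $T_0(x)$ nearest to the root. If several subtrees begin at one node, replace that node by a path along which they begin one at a time. Then $r$ is injective and the root is one of its values. Declare $u\preceq v$ when $r(u)$ is an ancestor of $r(v)$, and let $S(v)=\{z\ne v:r(v)\in T_0(z)\}$. Property~(1) is clear. Property~(2) holds because, of two intersecting subtrees, one contains the root of the other. Property~(3) holds because $T_0(z)$ is connected.
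\end{proof}

Let $R_n(x)$ be the set of all $z$ for which there is a sequence $x=z_0,\dots,z_m=z$ with $0\le m\le n$ and $z_{i+1}\in S(z_i)$ for $0\le i<m$. These sets, and the next lemma, come from~\cite{JMMTWW}.

\begin{lemma}\label{lem:reach}
The following hold.
\begin{enumerate}
\item If\/ $y\in R_m(x)$ and\/ $z\in R_n(y)$, then\/ $z\in R_{m+n}(x)$.
\item If\/ $z\in R_n(x)$ and\/ $z\preceq y\preceq x$, then\/ $z\in R_n(y)$.
\item Some coloring of\/ $X$ with\/ $(t+1)^n$ colors is injective on every\/ $R_n(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(1) is immediate. For~(2), assume $y\ne z$, and choose $i$ with $z_{i+1}\prec y\preceq z_i$ in a witnessing sequence. Then $z_{i+1}\in S(y)$ by Lemma~\ref{lem:tree}(3). For~(3), note that $|R_n(x)|\le(t+1)^n$. Color greedily from the root, giving $x$ a color that is not used on $R_n(x)-\{x\}$. If $z\prec z'$ both lie in $R_n(x)$, then $z\in R_n(z')$ by~(2), so their colors differ.
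\end{proof}

\section{Background and Motivation}\label{sec:background}

For $t\le2$, the height plays no role. Trotter and Moore~\cite{TM} proved $d(1,h)\le3$. Joret, Micek, Trotter, Wang and Wiechert~\cite{JMTWW} bounded $d(2,h)$ by a constant, which Seweryn~\cite{Seweryn} lowered to $12$. Kelly's posets~\cite{Kelly} show that $d(3,h)$ is unbounded.

Bounds on dimension in terms of height began with the theorem of Streib and Trotter~\cite{ST} on planar cover graphs. The bound for tree-width followed.

\begin{theorem}[\cite{JMMTWW}]
For all positive integers\/ $t$ and\/ $h$, we have\/ $d(t,h)\le6\cdot2^{8t^{4h-2}}$.
\end{theorem}

Bounds in terms of height were then obtained for cover graphs excluding a topological minor~\cite{Walczak} and for classes of bounded expansion~\cite{JMWsparse}. Joret, Micek and Wiechert~\cite{JMWplanar} showed that $d(3,h)$ grows at least exponentially. The closest earlier result is the following. Its upper bound uses the estimate of Grohe, Kreutzer, Rabinovich, Siebertz and Stavropoulos~\cite{GKRSS} for weak coloring numbers.

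\begin{theorem}[\cite{JMOW}]\label{thm:JMOW}
We have\/ $d(t,h)\le4^{\binom{t+3h-3}{t}}$. For fixed\/ $t\ge3$, we have\/ $d(t,h)\ge2^{\Omega(h^{\lfloor(t-1)/2\rfloor})}$.
\end{theorem}

These bounds are recorded as the best available in~\cite{BGT}, and we know of no later improvement. For fixed $h$, the upper bound reads $\lg d(t,h)=O(t^{3h-3})$. In a different direction, it is shown in~\cite{JMPW} that the height can be replaced by the size of a largest standard example.

We borrow two things from~\cite{JMOW}. The sets $U(x)$ and $D(y)$ below are their weakly reachable upsets and downsets. Our lower bounds use their recursive construction with different starting posets, so the lower bound in Theorem~\ref{thm:main} is essentially theirs. The main new contribution is in the upper bounds.

Here is the reason for the exponent. The proof in~\cite{JMOW} describes both $U(x)$ and $D(y)$ for each incomparable pair $(x,y)$, and each of these sets can have about $h^t$ elements. But the two sets are disjoint, so they must share each separator $S(v)$. We will see that, at the first vertex where the pairs of a cycle behave differently, the two sets together are generated by at most $t-1$ elements. One of them then has at most $k=\lfloor(t-1)/2\rfloor$ generators. A set can grow only $O(h^k)$ times while it has so few generators, and $O(t)$ bits are enough to describe each of these events.

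\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Preliminaries}

Fix $t\ge3$ and a poset $P$ of height at most $h$, with ground set $X$, whose cover graph has tree-width at most $t$. We may assume that $P$ is not a chain. Take $T$ and the sets $S(v)$ from Lemma~\ref{lem:tree}. The symbols $\le$ and $<$ refer to $P$, while $\preceq$ and $\prec$ refer to $T$. For $A\subseteq X$ and $v\in X$, write
\[
A|_v=\{z\in A:z\prec v\}.
\]
By Lemma~\ref{lem:reach}(3), we can fix two colorings of $X$:
\begin{itemize}
\item $\phi$, with $c=(t+1)^{2h-2}$ colors, injective on every $R_{2h-2}(v)$;
\item $\psi$, with $t+1$ colors, injective on every $S(v)\cup\{v\}$.
\end{itemize}
We also fix a map $\lev\colon X\to\{1,\dots,h\}$ such that $x<y$ implies $\lev(x)<\lev(y)$, and call $\lev(x)$ the \emph{level} of $x$.

Let $U(x)$ be the set of all $z$ for which some covering chain from $x$ to $z$ consists of descendants of $z$. Let $D(y)$ be the set of all $z$ for which some covering chain from $z$ to $y$ consists of descendants of $z$. Thus $U(x)$ is a set of ancestors of $x$ whose last element is $x$, and likewise for $D(y)$. For $A\subseteq X$, define two sets of \emph{generators}:
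\begin{align*}
\Gup(A)&=\{z\in A:z\notin U(z')\text{ for all }z'\in A-\{z\}\},\\
\Gdown(A)&=\{z\in A:z\notin D(z')\text{ for all }z'\in A-\{z\}\}.
\end{align*}
Reversing the order of $P$ interchanges $U$ with $D$ and $\Gup$ with $\Gdown$, and it replaces $\lev$ by $h+1-\lev$. This is what we mean by \emph{duality}.

\begin{lemma}\label{lem:basic}
The following statements and their duals hold.
\begin{enumerate}
\item $x\le y$ if and only if\/ $U(x)\cap D(y)\ne\emptyset$.
\item If\/ $z\in U(x)$, then\/ $U(z)\subseteq U(x)$.
\item If\/ $v\preceq x$, then\/ $U(x)|_v$ is the union of the sets\/ $U(s)$ with\/ $s\in U(x)\cap S(v)$.
\item If\/ $v\preceq x$, then\/ $\Gup(U(x)|_v)\subseteq S(v)$.
\item $U(x)\subseteq R_{h-1}(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tree}, an edge of the cover graph that leaves the subtree of $T$ rooted at $v$ ends in $S(v)$. Hence an element of least depth on a covering chain is an ancestor of the whole chain. This gives the forward implication in~(1), and the converse is trivial. Part~(2) follows by concatenating chains.

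For~(3), let $z\in U(x)|_v$, and follow a witnessing chain from $x$ to $z$ until it first leaves the subtree rooted at $v$, say at $s$. Then $s\in S(v)$, and the two portions of the chain show that $s\in U(x)$ and $z\in U(s)$. The reverse inclusion follows from~(2). If $z$ is a generator of $U(x)|_v$, then $s=z$, which proves~(4).

Finally, if $z\in U(x)-\{x\}$, then~(3) with $v=x$ gives $s\in S(x)$ with $x<s$ and $z\in U(s)$. Repeating this step, we reach $z$ after at most $h-1$ steps. This proves~(5).
\end{proof}

The next lemma is in the spirit of the count of weakly reachable vertices in~\cite{GKRSS}. It depends on the number of generators in place of $t$.

\begin{lemma}\label{lem:count}
Let\/ $x\in X$, $1\le\mu\le h$ and\/ $a\ge0$.
\begin{enumerate}
\item At most\/ $\binom{\mu-1+a}{a}$ elements\/ $z\in U(x)$ satisfy\/ $\lev(z)\le\mu$ and\/ $|\Gup(U(x)|_z)|\le a$.
\item At most\/ $\binom{h-\mu+a}{a}$ elements\/ $z\in D(x)$ satisfy\/ $\lev(z)\ge\mu$ and\/ $|\Gdown(D(x)|_z)|\le a$.
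\end{enumerate}
\end{lemma}

\begin{proof}
By duality it is enough to prove~(1). List $U(x)$ as $z_1\prec\dots\prec z_r=x$, and put $G_j=\Gup(\{z_1,\dots,z_{j-1}\})$ for $1\le j\le r$. The elements of $G_j$ are greater than $x$ in $P$, so their levels are at least~$2$. Let $g_j$ be the vector whose $\mu-1$ entries count the elements of $G_j$ on levels $2,\dots,\mu$, in this order. For $j<r$ we have
\[
G_{j+1}=\bigl(G_j-U(z_j)\bigr)\cup\{z_j\},
\]
and every deleted element has a larger level than $z_j$. Hence $g_{j+1}=g_j$ if $\lev(z_j)>\mu$, and $g_{j+1}$ is lexicographically larger than $g_j$ otherwise. The elements $z_j$ that we are counting therefore have distinct vectors $g_j$. Each of these vectors has non-negative integer entries with sum at most $a$, and there are $\binom{\mu-1+a}{a}$ such vectors.
\end{proof}

\subsection{A Digraph on the Incomparable Pairs}

For $p=(x,y)\in\Inc(P)$, let $m(p)$ be the last common ancestor of $x$ and $y$, and put
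\[
U_p=\{z\in U(x):z\preceq m(p)\},\qquad D_p=\{z\in D(y):z\preceq m(p)\}.
\]
By Lemmas~\ref{lem:basic} and~\ref{lem:reach}(2),
\begin{equation}\label{eq:pair}
U_p\cap D_p=\emptyset\qquad\text{and}\qquad U_p\cup D_p\subseteq R_{h-1}(m(p)).
\end{equation}
For $v\preceq m(p)$ we have $U_p|_v=U(x)|_v$ and $D_p|_v=D(y)|_v$. So Lemma~\ref{lem:basic}(3) has the following consequence.
\begin{equation}\label{eq:sync}
\parbox{0.85\linewidth}{If $v\preceq m(p)$, then $U_p|_v$ is determined by $v$ and $\psi(U_p\cap S(v))$, and $D_p|_v$ is determined by $v$ and $\psi(D_p\cap S(v))$.}
\end{equation}

Let $\Gamma$ be the digraph on $\Inc(P)$ with an arc from $p$ to $q$ whenever $U_p\cap D_q\ne\emptyset$. It has no loops. Duality replaces each pair $(x,y)$ by $(y,x)$ and reverses all arcs. Every directed cycle of $\Gamma$ is an alternating cycle. The converse fails, but the other alternating cycles can be removed at a small cost. The shortcut in the following proof is related to the last case of the proof in~\cite{JMMTWW}.

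\begin{lemma}\label{lem:local}
We have\/ $\dim(P)\le2^{4th}\,\dichi(\Gamma)$.
\end{lemma}

\begin{proof}
Let $F$ be one of the sets $U_p$ and $D_p$. If $F$ is empty, its \emph{code} is a special symbol. Otherwise its code is $(\phi(g),\psi(F\cap S(g)))$, where $g$ is the last element of $F$. By~\eqref{eq:sync}, two non-empty sets $D_p$ and $D_q$ with the same code and the same last element are equal.

Fix a depth-first order of $T$. Color each pair $p=(x,y)$ by four items: its color in an optimal coloring of $\Gamma$, the code of $U_p$, the code of $D_p$, and a bit telling which of $x$ and $y$ is visited first. The number of colors is at most
\[
2(2^{t+1}c+1)^2\,\dichi(\Gamma)\le2^{2t+5}(t+1)^{4h-4}\,\dichi(\Gamma)\le2^{4th}\,\dichi(\Gamma).
\]
By Lemma~\ref{lem:cycles}, it suffices to show that no alternating cycle is monochromatic.

Suppose otherwise, and take a shortest monochromatic alternating cycle $p_i=(x_i,y_i)$, with indices modulo $n$. By minimality, $x_i\le y_j$ holds only for $j=i+1$. Write $m_i=m(p_i)$, and choose $w_i\in U(x_i)\cap D(y_{i+1})$. Call $i$ \emph{good} if $w_i\preceq m_i$ and $w_i\preceq m_{i+1}$, and \emph{bad} otherwise. If $i$ is good, then $p_ip_{i+1}$ is an arc of $\Gamma$. So some index is bad.

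The vertex $w_i$ is comparable in $T$ with both $m_i$ and $m_{i+1}$. If $i$ is bad, then one of these two is a proper ancestor of $w_i$, and hence an ancestor of both $x_i$ and $y_{i+1}$. In that case $m_i$ and $m_{i+1}$ are comparable in $T$, and the first of them is a proper ancestor of $w_i$.

Among all vertices $m_i$ and $m_{i+1}$ with $i$ bad, choose one of least depth and call it $v$. By duality, we may assume that $v=m_j$ and that $j-1$ is bad. We claim that if $i<j$ and $i,i+1,\dots,j-1$ are all bad, then
\begin{equation}\label{eq:run}
v\preceq m_i,\qquad v\prec w_i,\qquad D_{p_i}=D_{p_j}.
\end{equation}
We use downward induction on $i$, so we may assume that $v\preceq m_{i+1}$ and $D_{p_{i+1}}=D_{p_j}$. Since $m_i$ is comparable with $m_{i+1}$, it is comparable with $v$. The choice of $v$ then gives $v\preceq m_i$, and $v\prec w_i$ follows.

If $D_{p_j}$ is empty, then so is $D_{p_i}$, as the codes agree. Otherwise, let $g$ be the last element of $D_{p_j}$, so that $g\preceq v$. We apply Lemmas~\ref{lem:reach} and~\ref{lem:basic}(5). From $g\in D(y_{i+1})$ and $g\preceq w_i\preceq y_{i+1}$ we get $g\in R_{h-1}(w_i)$. Since $w_i\in R_{h-1}(x_i)$, we get $g\in R_{2h-2}(x_i)$. Since $g\preceq m_i\preceq x_i$, we get $g\in R_{2h-2}(m_i)$. The last element of $D_{p_i}$ also lies in $R_{2h-2}(m_i)$, by~\eqref{eq:pair}, and it has color $\phi(g)$. So it equals $g$, and $D_{p_i}=D_{p_j}$. This proves~\eqref{eq:run}.

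Suppose that some index is good. Then we can choose $i$ with $j-n<i<j$ so that $i-1$ is good and $i,\dots,j-1$ are bad. Now $w_{i-1}\in D_{p_i}=D_{p_j}$, so $x_{i-1}\le y_j$. This contradicts the minimality of the cycle.

Thus all indices are bad, and~\eqref{eq:run} holds for every $i$. Call the subtrees rooted at the children of $v$ \emph{branches}, and order them by the depth-first order. As $v\prec w_i$, the elements $x_i$ and $y_{i+1}$ lie in the same branch. If $m_i\ne v$, then $y_i$ and $x_i$ lie in the same branch. If $m_i=v$, then they lie in different branches, and the bit in the color shows that the step from $y_i$ to $x_i$ has the same direction for all such $i$. The closed sequence $y_1,x_1,y_2,x_2,\dots$ therefore moves monotonically through the branches, and it changes branch at $p_j$. This is impossible.
\end{proof}

\subsection{Colorings Relative to a Set}

Naming a vertex by its $\phi$-color takes a number of bits that grows with $h$. We avoid this by using a separate coloring, with only $t+1$ colors, for each set $A$ of vertices that have already been identified.

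\begin{lemma}\label{lem:theta}
For every\/ $A\subseteq X$, there is a coloring\/ $\theta^+_A$ of\/ $X$ with\/ $t+1$ colors that has the following property. If\/ $z$ is the first element of\/ $U(x)-A$ and\/ $z\prec z'\preceq x$, then\/ $\theta^+_A(z)\ne\theta^+_A(z')$.
\end{lemma}

\begin{proof}
For each $s$ with $U(s)\not\subseteq A$, let $f(s)$ be the first element of $U(s)-A$. Color greedily from the root, giving $v$ a color different from the colors of all vertices $f(s)$ with $s\in S(v)$. There are at most $t$ such vertices, and all are proper ancestors of $v$.

Let $x$, $z$ and $z'$ be as in the statement. By Lemma~\ref{lem:basic}(3), some $s\in S(z')$ satisfies $z\in U(s)\subseteq U(x)$. Then $z=f(s)$, so $z$ and $z'$ have different colors.
\end{proof}

We write $\theta^-_A$ for a coloring with the dual property.

\subsection{Signatures}

Put $k=\lfloor(t-1)/2\rfloor$ and $N=\binom{k+h-1}{k}$. Let $p\in\Inc(P)$. An element $z\in U_p$ is \emph{light} if $|\Gup(U_p|_z)|\le k$, and then its \emph{record} is
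\[
\bigl(\theta^+_A(z),\ \psi(D_p\cap S(z))\bigr),\qquad\text{where }A=U_p|_z.
\]
Dually, an element $z\in D_p$ is \emph{light} if $|\Gdown(D_p|_z)|\le k$, and then its record is $(\theta^-_B(z),\psi(U_p\cap S(z)))$, where $B=D_p|_z$. The \emph{signature} of $p$ consists of two words. One lists the records of the light elements of $U_p$ from first to last, and the other does the same for $D_p$.

By Lemma~\ref{lem:count}, each word has length at most $N$. So the number of signatures is at most
\begin{equation}\label{eq:signatures}
\bigl((t+1)2^{t+1}+1\bigr)^{2N}\le2^{(4t+4)N}.
\end{equation}

\begin{lemma}\label{lem:signature}
No directed cycle of\/ $\Gamma$ consists of pairs with the same signature.
\end{lemma}

\begin{proof}
Suppose that $p_1,\dots,p_n$ is such a cycle, with indices modulo $n$. Write $p_i=(x_i,y_i)$, $m_i=m(p_i)$, $U_i=U_{p_i}$ and $D_i=D_{p_i}$. Choose $w_i\in U_i\cap D_{i+1}$. Then $w_i$ is an ancestor of both $m_i$ and $m_{i+1}$.

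Call a vertex $v$ \emph{settled} if it is an ancestor of every $m_i$ and neither $U_i|_v$ nor $D_i|_v$ depends on $i$. The root is settled. Let $v$ be the last settled vertex, and put $A=U_i|_v$ and $B=D_i|_v$. These two sets are disjoint, so no $w_i$ is a proper ancestor of $v$. Thus $v\preceq w_i$ for all $i$.

\smallskip
\emph{Step 1. At least one of the statements ``$v\in U_i$'' and ``$v\in D_i$'' holds for some $i$ and fails for another.}

Suppose not. Then $w_i\ne v$ for all $i$, since $U_i\cap D_i=\emptyset$. So for each $i$, the vertices $m_i$ and $m_{i+1}$ are descendants of the same child of $v$. Consequently one child of $v$ is an ancestor of every $m_i$. This child is settled, contrary to the choice of $v$.

\smallskip
\emph{Step 2. We have $|\Gup(A)|+|\Gdown(B)|\le t-1$.}

By Step~1 and duality, we may assume that there is an index $i$ with $v\in D_i$ and $v\notin D_{i+1}$. Then $w_i\ne v$. Let $v'$ be the child of $v$ with $v'\preceq w_i$. It is an ancestor of both $m_i$ and $m_{i+1}$. Since $v\notin U_i$, we have
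\[
U_i|_{v'}=A,\qquad D_{i+1}|_{v'}=B,\qquad D_i|_{v'}=B\cup\{v\}.
\]
Moreover, $v\in\Gdown(B\cup\{v\})$, because $v$ is the last element of this set. By Lemma~\ref{lem:basic}(4) and its dual, the pairwise disjoint sets $\Gup(A)$, $\Gdown(B)$ and $\{v\}$ all lie in $S(v')$. As $|S(v')|\le t$, the inequality follows.

\smallskip
\emph{Step 3. A contradiction.}

By Step~2, one of $\Gup(A)$ and $\Gdown(B)$ has at most $k$ elements. By duality, assume that $|\Gup(A)|\le k$. Let $z_i$ be the first element of $U_i-A$. It exists because $w_i\in U_i-A$, and it satisfies $v\preceq z_i\preceq w_i$. Since $U_i|_{z_i}=A$, the element $z_i$ is light in $U_i$. The number of light elements of $U_i$ preceding $z_i$ depends only on $A$. So the records of $z_1,\dots,z_n$ occupy the same position in the common signature, and they are equal. In particular, $\theta^+_A(z_i)$ does not depend on $i$.

Both $z_i$ and $z_{i+1}$ are ancestors of $x_{i+1}$, and $z_{i+1}$ is the first element of $U(x_{i+1})-A$. By Lemma~\ref{lem:theta}, we cannot have $z_{i+1}\prec z_i$. Hence $z_i\preceq z_{i+1}$ for all $i$, and so all the $z_i$ are equal to one vertex $z$.

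The second entries of the records, together with~\eqref{eq:sync}, show that $D_i|_z$ does not depend on $i$. Also $U_i|_z=A$ for all $i$. Thus $z$ is settled, and so $z=v$. But then $v\in U_i$ and $v\notin D_i$ for every $i$, contrary to Step~1.
\end{proof}

Since $k\ge1$, we have $N\ge h$. Lemmas~\ref{lem:local} and~\ref{lem:signature} and inequality~\eqref{eq:signatures} now give
\[
\lg\dim(P)\le4th+(4t+4)N\le10tN.
\]
This is the upper bound in Theorem~\ref{thm:main}.

\subsection{The Lower Bound}

We present the construction of~\cite{JMWplanar,JMOW} in a form that serves all three theorems.

A \emph{frame} is an acyclic digraph $Q$, ordered by reachability, together with a list of $n\ge2$ pairs $(a_i,b_i)$ of its vertices such that $a_i\le b_j$ exactly when $i\ne j$. The resulting poset has dimension at least $n$. Indeed, any family of linear extensions with intersection $Q$ must put $b_i$ before $a_i$ for each $i$, and no linear extension does so for two indices.

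Let $\tw(Q)$ be the tree-width of the underlying graph of $Q$ with all edges $a_ib_i$ added. The cover graph of the poset is a subgraph of this graph. A frame is \emph{pure} if every $a_i$ is minimal, every $b_i$ is maximal, and no $a_i$ equals any $b_j$. For instance, $S_s$ is a pure frame with $\tw(S_s)=s$, the graph in question being $K_{s,s}$.

Let $Q$ be a frame and $R$ a pure frame. To form $Q\circ R$, start with $Q$ and add a new copy of $R$ for each listed pair $(a,b)$ of $Q$. For each listed pair $(a',b')$ of that copy, add arcs from $a'$ to $a$ and from $b$ to $b'$. The listed pairs of $Q\circ R$ are those of all the copies.

\begin{lemma}\label{lem:compose}
The digraph\/ $Q\circ R$ is a pure frame, and its number of pairs is the product of the numbers for\/ $Q$ and\/ $R$. Moreover:
\begin{enumerate}
\item its height is at most\/ $\max\{\operatorname{height}(Q)+2,\operatorname{height}(R)\}$;
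\item $\tw(Q\circ R)\le\max\{\tw(Q),\tw(R)+2\}$;
\item $\tw(Q\circ S_2)\le\max\{\tw(Q),3\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
An arc leaving a copy of $R$ starts at a source, and an arc entering a copy ends at a sink. So a directed walk either stays in one copy or consists of a walk in $Q$ with at most one vertex added at each end. This shows that $Q\circ R$ is acyclic and proves~(1). It also shows that no new relation arises within a copy, because $a\not\le b$ for each listed pair $(a,b)$ of $Q$. For two different copies, the required relations hold by way of $Q$. Purity is clear.

Each copy, together with its two vertices $a$ and $b$, spans a graph of tree-width at most $\tw(R)+2$. This graph is glued to the rest along the edge $ab$, which gives~(2). For $R=S_2$, the graph is $K_{3,3}$, with parts $\{a_1',a_2',b\}$ and $\{b_1',b_2',a\}$. Its tree-width is~$3$, which gives~(3).
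\end{proof}

\begin{lemma}\label{lem:lower}
For\/ $k\ge1$, $\ell\ge0$ and\/ $s\ge2$,
\[
d(2k+1,2\ell+1)\ge2^{\binom{k+\ell}{k}}\qquad\text{and}\qquad d(2k+s,2\ell+2)\ge s^{\binom{k+\ell}{k}}.
\]
\end{lemma}

\begin{proof}
Let $Z$ be a frame and $R$ a pure frame, each with $s$ pairs. For $k,\ell\ge1$, define
\[
Q(k,0)=Z,\qquad Q(0,\ell)=R,\qquad Q(k,\ell)=Q(k,\ell-1)\circ Q(k-1,\ell).
\]
The frames with $\ell\ge1$ are pure, so the recursion is well defined. By Pascal's rule, $Q(k,\ell)$ has $s^{\binom{k+\ell}{k}}$ pairs.

For the first bound, let $R=S_2$, and let $Z$ be the antichain $\{u,v\}$ with pairs $(u,v)$ and $(v,u)$. By Lemma~\ref{lem:compose} and induction, for $k\ge1$ the frame $Q(k,\ell)$ has height at most $2\ell+1$ and tree-width at most $2k+1$. Here we use part~(3) when $k=1$ and part~(2) when $k\ge2$.

For the second bound, let $Z=R=S_s$. Parts~(1) and~(2) show that $Q(k,\ell)$ has height at most $2\ell+2$ and tree-width at most $2k+s$.
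\end{proof}

The first bound is the lower bound in Theorem~\ref{thm:main}, whose proof is now complete.

\section{Cover Graphs of Large Tree-Width}\label{sec:large}

We keep the notation of Section~\ref{sec:proof}. When $t$ is large, we can afford to name vertices by their $\phi$-colors. The saving now comes from splitting the levels between $U_p$ and $D_p$.

\subsection{Marked Elements}

Suppose that each $p\in\Inc(P)$ is given a set $C_p\subseteq U_p\cup D_p$ of at most $n$ \emph{marked} elements. The \emph{trace} of $p$ lists, for the elements $z\in C_p$ from first to last, the color $\phi(z)$ and a bit telling whether $z\in U_p$ or $z\in D_p$. The number of traces is at most
\begin{equation}\label{eq:traces}
(2c+1)^n\le(t+1)^{2hn}.
\end{equation}

\begin{lemma}\label{lem:trace}
Let\/ $p$ and\/ $q$ have the same trace, and let\/ $w\in U_p\cap D_q$. Then\/ $w\notin C_p\cup C_q$, and the sets\/ $C_p|_w$ and\/ $C_q|_w$ have the same size.
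\end{lemma}

\begin{proof}
If $w\in C_p$, then some $z\in U_q$ has $\phi(z)=\phi(w)$. By~\eqref{eq:pair}, both $z$ and $w$ lie in $R_{h-1}(m(q))$. So $z=w\in U_q\cap D_q$, which is impossible. Dually, $w\notin C_q$.

Suppose that the two sizes differ. By duality, assume that $C_p|_w$ is the larger set. Then for some $j$, the $j$th element $z$ of $C_p$ and the $j$th element $z'$ of $C_q$ satisfy $z\prec w\prec z'$. By~\eqref{eq:pair} and Lemma~\ref{lem:reach}(2), we have $z\in R_{h-1}(w)$ and $w,z'\in R_{h-1}(m(q))$. Hence $z$ and $z'$ are distinct elements of $R_{2h-2}(m(q))$ with the same $\phi$-color, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:height}}

Put $\ell=\lfloor(h-1)/2\rfloor\ge1$. For odd $h$, the lower bound follows from Theorem~\ref{thm:main}. For even $h$, apply the second bound of Lemma~\ref{lem:lower} with $k=\lfloor t/4\rfloor$ and $s=\lceil t/2\rceil$.

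For the upper bounds, Lemma~\ref{lem:local} gives $\lg\dim(P)\le\lg\dichi(\Gamma)+O(t)$, so it remains to color $\Gamma$. By Lemma~\ref{lem:basic}(4), the condition on generators in Lemma~\ref{lem:count} always holds with $a=t$.

Suppose that $h=2\ell+2$. Mark the elements of $U_p$ of level at most $\ell+1$ and the elements of $D_p$ of level at least $\ell+2$. By Lemma~\ref{lem:count}, we may take $n=2\binom{\ell+t}{t}$. Every element of $U_p\cap D_q$ lies in $C_p\cup C_q$. So by Lemma~\ref{lem:trace}, no arc joins two pairs with the same trace. Now~\eqref{eq:traces} gives $\lg\dichi(\Gamma)=O(t^\ell\lg t)$.

Suppose that $h=2\ell+1$. Mark the elements of $U_p$ of level at most $\ell$ and the elements of $D_p$ of level at least $\ell+2$. This time we may take $n=2\binom{\ell-1+t}{t}=O(t^{\ell-1})$. Call an element \emph{central} if its level is $\ell+1$. The \emph{$p$-label} of a central element $w\in U_p\cup D_p$ is the pair $(j,\psi(w))$, where $j$ is the size of $C_p|_w$.

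We claim that distinct central elements of $U_p\cup D_p$ have distinct $p$-labels. Fix $j$. Let $v$ be the $(j+1)$st element of $C_p$ if there is one, and let $v=m(p)$ otherwise. Consider a central $w\in U_p$ that is preceded by exactly $j$ marked elements. Then $w\preceq v$. Any $z\in U_p-\{w\}$ with $w\in U(z)$ satisfies $w\prec z$ and $z<w$. Such an element $z$ is marked, so $v\preceq z$. Hence either $w=v$ or $w\in\Gup(U_p|_v)\subseteq S(v)$. Dually, a central $w\in D_p$ preceded by exactly $j$ marked elements lies in $S(v)\cup\{v\}$. Since $\psi$ is injective on this set, the claim follows.

Color $p$ by its trace and by the set of $p$-labels of the central elements of $U_p$. This takes at most $(t+1)^{2hn}\,2^{(n+1)(t+1)}=2^{O(t^\ell)}$ colors. Suppose that $p$ and $q$ have the same color and that $w\in U_p\cap D_q$. By Lemma~\ref{lem:trace}, the element $w$ is central, and its $p$-label equals its $q$-label. As the colors agree, some central element of $U_q$ has this $q$-label too. By the claim, that element is $w$, contrary to $U_q\cap D_q=\emptyset$. So no arc is monochromatic, and $\lg\dichi(\Gamma)=O(t^\ell)$.\qed

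\subsection{Proof of Theorem~\ref{thm:uniform}}

Let $k$ and $\ell$ be as in Theorem~\ref{thm:main}. We have $2k\le t\le2k+2$ and $2\ell\le h\le2\ell+2$. Using Vandermonde's identity and the log-concavity of binomial coefficients in the second step, we obtain
\[
W^2\le(t+h)^4\binom{2k+2\ell}{2k}\le(t+h)^4(k+\ell+1)\binom{k+\ell}{k}^2\le(t+h)^5\binom{k+\ell}{k}^2.
\]
So the lower bound follows from Theorem~\ref{thm:main}.

For each level $\mu$, let $a_\mu$ be the largest $a\in\{0,\dots,t\}$ with $\binom{\mu-1+a}{a}\le W$, and put $b_\mu=t-1-a_\mu$. If $b_\mu\ge0$, then
\[
\binom{\mu+a_\mu}{a_\mu+1}\binom{h-\mu+b_\mu}{b_\mu}\le\binom{h-1+t}{t}\le W^2.
\]
The first factor exceeds $W$, so the second is less than $W$.

Mark an element $z\in U_p$ of level $\mu$ if $|\Gup(U_p|_z)|\le a_\mu$. Mark an element $z\in D_p$ of level $\mu$ if $|\Gdown(D_p|_z)|\le b_\mu$. By Lemma~\ref{lem:count}, each pair has at most $2hW$ marked elements.

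Let $pq$ be an arc of $\Gamma$, let $w$ be the first element of $U_p\cap D_q$, and let $\mu=\lev(w)$. Then $\Gup(U_p|_w)$ and $\Gdown(D_q|_w)$ are disjoint subsets of $S(w)$. Since $(a_\mu+1)+(b_\mu+1)>t$, we get $w\in C_p\cup C_q$. By Lemma~\ref{lem:trace}, the pairs $p$ and $q$ have different traces. Finally, Lemma~\ref{lem:local}, inequality~\eqref{eq:traces} and the bound $\lg(t+1)\le2t/3$ give
\[
\lg\dim(P)\le4th+4h^2W\lg(t+1)\le(3h^2t+3ht^2)W\le(t+h)^3W.
\]
This completes the proof.\qed

\section{Questions and Problems}\label{sec:questions}

Theorem~\ref{thm:uniform} implies that $\lg\lg d(t,h)=(\frac12+o(1))\lg\binom{t+h}{t}$ as $\min\{t,h\}\to\infty$. Unlike the other two theorems, it does not determine $\lg d(t,h)$ up to a constant factor.

\begin{question}
What is the order of magnitude of $\lg d(t,t)$?
\end{question}

We have made no attempt to optimize constants. The smallest case is already interesting: Theorem~\ref{thm:main} gives $h/2\le\lg d(3,h)\le30h$.

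\begin{question}
Does $\lg d(3,h)/h$ converge, and if so, is the limit $1/2$?
\end{question}

Lastly, our proofs use the fact that two disjoint sets of generators must fit into a single separator of at most $t$ vertices. Graphs excluding a fixed minor need not have such separators.

\begin{question}
For fixed $r\ge5$, what is the order of the logarithm of the largest dimension of a poset of height $h$ whose cover graph has no $K_r$ minor?
\end{question}

\begin{thebibliography}{99}

\bibitem{BGT}
B.~Bosek, J.~Grytczuk and W.~T.~Trotter, Local dimension is unbounded for planar posets, arXiv:1712.06099.

\bibitem{DM}
B.~Dushnik and E.~W.~Miller, Partially ordered sets, \emph{Amer. J. Math.} 63 (1941), 600--610.

\bibitem{GKRSS}
M.~Grohe, S.~Kreutzer, R.~Rabinovich, S.~Siebertz and K.~Stavropoulos, Coloring and covering nowhere dense graphs, \emph{SIAM J. Discrete Math.} 32 (2018), 2467--2481.

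\bibitem{JMMTWW}
G.~Joret, P.~Micek, K.~G.~Milans, W.~T.~Trotter, B.~Walczak and R.~Wang, Tree-width and dimension, \emph{Combinatorica} 36 (2016), 431--450; arXiv:1301.5271.

\bibitem{JMOW}
G.~Joret, P.~Micek, P.~Ossona de Mendez and V.~Wiechert, Nowhere dense graph classes and dimension, \emph{Combinatorica} 39 (2019), 1055--1079; arXiv:1708.05424.

\bibitem{JMPW}
G.~Joret, P.~Micek, M.~Pilipczuk and B.~Walczak, Cliquewidth and dimension, arXiv:2308.11950.

\bibitem{JMTWW}
G.~Joret, P.~Micek, W.~T.~Trotter, R.~Wang and V.~Wiechert, On the dimension of posets with cover graphs of treewidth~2, \emph{Order} 34 (2017), 185--234.

\bibitem{JMWplanar}
G.~Joret, P.~Micek and V.~Wiechert, Planar posets have dimension at most linear in their height, \emph{SIAM J. Discrete Math.} 31 (2017), 2754--2790.

\bibitem{JMWsparse}
G.~Joret, P.~Micek and V.~Wiechert, Sparsity and dimension, \emph{Combinatorica} 38 (2018), 1129--1148.

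\bibitem{Kelly}
D.~Kelly, On the dimension of partially ordered sets, \emph{Discrete Math.} 35 (1981), 135--156.

\bibitem{Seweryn}
M.~T.~Seweryn, Improved bound for the dimension of posets of treewidth two, \emph{Discrete Math.} 343 (2020), 111605; arXiv:1902.01189.

\bibitem{ST}
N.~Streib and W.~T.~Trotter, Dimension and height for posets with planar cover graphs, \emph{European J. Combin.} 35 (2014), 474--489.

\bibitem{TM}
W.~T.~Trotter and J.~I.~Moore, The dimension of planar posets, \emph{J. Combin. Theory Ser. B} 22 (1977), 54--67.

\bibitem{Walczak}
B.~Walczak, Minors and dimension, \emph{J. Combin. Theory Ser. B} 122 (2017), 668--689.

\end{thebibliography}

\end{document}
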